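\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\rd}{\mathit{read}}
\newcommand{\occ}{\mathit{occ}}

\title{Optimal-Time Dictionary-Compressed Indexes without Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen, Ettienne, Kociumaka, Navarro, and Prezza proved that a text of length $n$ with a string attractor of size $\gamma$ has an index of size $O(\gamma\log(n/\gamma))$ that locates the $\occ$ occurrences of a length-$m$ pattern in time $O(m+(\occ+1)\log^\epsilon n)$. We give a short proof of this theorem, with the slightly better time $O(m+(\occ+1)\log^\epsilon\gamma)$. As in the original, the index is built in $O(n\log n)$ expected time and $O(n)$ space without knowing $\gamma$.

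We build neither a grammar nor a hierarchical parsing. For every power of two we store $O(\gamma)$ substrings of about that length, called \emph{contexts}. One range search reduces the occurrences of a pattern to those of some longer contexts. Since contexts are patterns too, repeating the reduction lists all the occurrences. Their theorems on counting, and on optimal-time locating and counting in slightly more space, follow in a few paragraphs each.
\end{abstract}

\section{Introduction}

A compressed self-index replaces a text $T$ of length $n$ by a small data structure that finds the occurrences of any pattern $P$ of length $m$. When $T$ is highly repetitive, a natural yardstick for its space is the size $\gamma$ of the smallest \emph{string attractor}. This measure asymptotically lower-bounds the sizes of Lempel--Ziv parses, grammars, and other dictionary-compressed representations \cite{KP18}. The \emph{substring complexity} $\delta\le\gamma$ is smaller still \cite{CEKNP,KNP23}.

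\paragraph{Our results.}
We know of three proofs that search time $O(m+(\occ+1)\log^\epsilon n)$ is possible in $O(\gamma\log(n/\gamma))$ space.
\begin{enumerate}
\item Christiansen et al.\ \cite[Sec.~6]{CEKNP} gave the first. Their main theorem offers space $g=O(\gamma\log(n/\gamma))$, time $O(m+\log^\epsilon\gamma+\occ\log^\epsilon g)$, and construction in $O(n\log n)$ expected time and $O(n)$ space with $\gamma$ unknown. It rests on a run-length grammar obtained by iterated locally-consistent parsing.
\item Kociumaka, Navarro, and Olivares \cite{KNO} modify that grammar so that long symbols pause. This simplifies the choice of pattern splits, makes the space optimal in terms of $\delta$, and gives linear expected construction time.
\item Kosolobov \cite{Kos26} replaces the grammar by a block tree shaped by deterministic coin tossing, and builds the index in compressed space.
\end{enumerate}
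All three prove local consistency for a hierarchy of parsings, parse the pattern through that hierarchy, and try several splits of the pattern. They search for the splits with z-fast tries, which need fingerprints of substrings of the compressed text.

Our proof has none of these steps. It gives the following results, for any constant $\epsilon>0$.
\begin{enumerate}
\item Locating in time $O(m+(\occ+1)\log^\epsilon\gamma)$ and space $O(\gamma\log(n/\gamma))$ (Theorem~\ref{thm:main}). This implies the main theorem of \cite{CEKNP}.
\item Locating in time $O(m+\occ)$ and space $O(\gamma\log(n/\gamma)\log^\epsilon\gamma)$ (Theorem~\ref{thm:opt}).
\item Counting in time $O(m+\log^{2+\epsilon}(\gamma\log(n/\gamma)))$ and space $O(\gamma\log(n/\gamma))$ (Theorem~\ref{thm:count}), or in time $O(m)$ and space $O(\gamma\log(n/\gamma)\log n)$ (Theorem~\ref{thm:count2}).
\end{enumerate}
All query times are worst-case and all answers are correct. The construction bounds are those of \cite{CEKNP}, and every result also holds with $\delta$ in place of $\gamma$. We cite only classical string tools and the range-searching structures that \cite{CEKNP} also cites.

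\paragraph{Techniques.}
Patterns of length $\Theta(\tau)$ are handled at \emph{scale} $\tau$, and the anchors of different scales are chosen independently. Unless it is periodic, a pattern has one \emph{cut} that falls on an \emph{anchor} of the text in every occurrence (Section~\ref{sec:cuts}). Only $O(\gamma)$ distinct contexts of length $20\tau$ surround the anchors (Section~\ref{sec:bound}). We can thus afford $O(m)$ time on the single cut, so ordinary compact tries suffice. Each context stores the $O(1)$-word search that we would run if it were the pattern, and these stored searches take over the role of the grammar (Section~\ref{sec:index}).

Most ingredients are known. Our anchors are minimizers \cite{SWA03,RHHMY04}, with periodic regions treated separately as in internal pattern matching \cite{KRRW} and synchronizing sets \cite{KK19}. Two tries joined by a grid go back to K\"arkk\"ainen and Ukkonen \cite{KU96}. Ayad, Loukides, and Pissis \cite{ALP25}, among others, use them with one anchor per pattern to index long patterns. The closest work in method is the compressed suffix array of Kempa and Kociumaka \cite{KK23}. It combines compressed synchronizing sets at all scales, weighted range counting, and a separate treatment of periodic strings by their roots. It obtains its synchronizing sets from recompression and answers suffix array queries in $O(\log^{4+\epsilon}n)$ time. Smaller debts are noted where they arise. What we have not seen before is the recursion of Section~\ref{sec:index}, and the observation that it makes the parsing hierarchy unnecessary.

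\section{Basic Concepts}\label{sec:basics}

\paragraph{Model of computation.}
We use the word RAM with $\Omega(\log n)$-bit words and measure space in words. We write $\log x$ for $\max(1,\log_2x)$ and assume $\epsilon\le1$. Dictionaries have linear size, constant worst-case query time, and linear expected construction time \cite{FKS}. We use one to rename the symbols of the text to integers below $n$.

\paragraph{Strings and texts.}
We write $S[i\dd j)=S[i]\cdots S[j-1]$. The text $T[0\dd n)$ ends with a symbol \$ that occurs nowhere else; appending it increases $\gamma$ by at most one. We read $T$ \emph{cyclically}, taking positions modulo $n$, and let
\[\Occ(S)=\{i\in[0\dd n): T[i\dd i+|S|)=S\}.\]
A \emph{pattern} is a nonempty string $P$ of length $m<n$ over the symbols of $T$ other than \$; other queries are trivial. For a pattern, $\Occ(P)$ is the usual set of occurrences. A substring containing \$ occurs only once, so every nonempty substring that occurs at least twice is a pattern.

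Let $\first_L(i)=\min\Occ(T[i\dd i+L))$. Two distinct positions have the same value of $\first_L$ exactly when the ordinary suffixes starting there share $L$ symbols. Hence one scan of the suffix and LCP arrays, which take $O(n\log n)$ time and $O(n)$ space to build \cite{MM93}, computes $\first_L$ for any given $L$ in $O(n)$ time.

The shortest period $\per(S)$ and the lexicographically least rotation of $S$ are computable in $O(|S|)$ time \cite{Jewels,Booth}. A string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$ \cite{FW65}.

\paragraph{Attractors and scales.}
An \emph{attractor} is a set of positions such that every nonempty substring of the non-cyclic text has an occurrence covering one of them \cite{KP18}. It must contain the position of \$. Let $d_L$ be the number of distinct length-$L$ substrings of the cyclic text; it is nondecreasing in $L$. Each of these substrings has an occurrence covering an attractor position, so
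\begin{equation}\label{eq:dL}
d_L\le\min(\gamma L,\,n).
\end{equation}
This is the only property of $\gamma$ we use. It also holds with $\delta+1$ in place of $\gamma$, because $\delta$ is defined as the least number such that the non-cyclic text has at most $\delta L$ distinct substrings of each length $L$.

A \emph{scale} is a power of two $\tau<n$. We define
\[g_\tau=\lceil d_{21\tau}/\tau\rceil\le\min(21\gamma,\,2n/\tau),\qquad g=\sum_\tau g_\tau .\]
Using the first bound for $\tau\le n/\gamma$ and the second for larger $\tau$ gives $g=O(\gamma\log(n/\gamma))$. Also $g\le4n$. The numbers $g_\tau$ are computed from $\first_{21\tau}$, without knowing $\gamma$.

\paragraph{Karp--Rabin signatures.}
The signature of $S$ is $\sum_jS[j]c^j\bmod\mu$, for a prime $\mu\ge4n^3$ of $O(\log n)$ bits \cite{KR87}. The signatures of all the substrings of one length of a string are computed in linear time. For a fixed length $L<4n$, a random $c$ gives distinct signatures to the $d_L$ substrings of $T$ with probability at least $1/2$. We can check this using $\first_L$, so a good $c$ is found in $O(n)$ expected time.

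\paragraph{Range searching.}
For $N$ points in an $N\times N$ grid and a query rectangle containing $k$ of them, we use the following structures. Each is built in $O(N\log N)$ expected time, in working space proportional to its size.
\begin{itemize}
\item[(R1)] Reporting in $O((1+k)\log^\epsilon N)$ time and $O(N)$ space \cite{CLP11,BP16}.
\item[(R2)] Reporting in $O(\log\log N+k)$ time and $O(N\log^\epsilon N)$ space \cite{ABR00}.
\item[(R3)] Summing weights in $O(\log^{2+\epsilon}N)$ time and $O(N)$ space \cite{Cha88}.
\item[(R4)] Summing weights in $O(\log N)$ time and $O(N\log N)$ space \cite{Wil85}.
\end{itemize}
Further, a linear-size range-maximum structure \cite{BF00} lists the $k$ entries of a subarray that reach a given threshold in $O(1+k)$ time: find the maximum and, if it qualifies, recurse on both sides. If we interrupt any reporting query after the time it is allowed for $k$ answers, we either have its whole output or know that it has more than $k$ answers.

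\section{Locally-Consistent Cuts}\label{sec:cuts}

We first collect what we need on periodic fragments.

\begin{definition}
A \emph{$\tau$-run} is a fragment $T[a\dd b)$ of length at least $3\tau$, with shortest period $p\le\tau$, such that $T[a-1]\ne T[a-1+p]$ and $T[b]\ne T[b-p]$. It \emph{starts} at $a$ and \emph{ends} at $b$.
\end{definition}

\begin{lemma}\label{lem:runs}
(a) If a fragment has length at least $3\tau$ and shortest period $p\le\tau$, then its maximal extension with period $p$ is a $\tau$-run with shortest period $p$.
(b) Distinct $\tau$-runs start more than $\tau$ positions apart, and end more than $\tau$ positions apart.
\end{lemma}
\begin{proof}
Every symbol of such a fragment repeats at distance $p<n$, so the fragment and its extensions avoid \$. A shorter period of the extension would be a period of the fragment. This proves (a).

Suppose that $\tau$-runs with shortest periods $p$ and $p'$ share $2\tau$ positions. Their overlap has period $\gcd(p,p')$ and contains a whole period of each, so $p=\gcd(p,p')=p'$. Their union then has period $p$, and they coincide by maximality. Thus distinct $\tau$-runs share fewer than $2\tau$ positions. As their lengths are at least $3\tau$, (b) follows.
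\end{proof}

Fix an integer $t\ge1$; we take $t=1$ except for the two optimal-time indexes. A scale $\tau$ is \emph{dense} if $\tau\le t$ and \emph{sparse} otherwise. For each sparse scale we fix a total order on the length-$4\tau$ substrings of $T$, to be chosen in Lemma~\ref{lem:contexts}.

For a string $W$ of length at least $5\tau$, we call $W[\tau\dd4\tau)$ its \emph{core}, and the $\tau$ strings $W[j\dd j+4\tau)$, $0\le j<\tau$, its \emph{keys}. If the shortest period of the core exceeds $\tau$, then the keys are pairwise distinct. Indeed, equal keys at $j<j'$ would give period $j'-j<\tau$ to $W[j\dd j'+4\tau)$, which contains the core.

\begin{definition}\label{def:anchor}
If $\tau$ is dense, every position is a \emph{$\tau$-anchor}. If $\tau$ is sparse, the $\tau$-anchors are
\begin{itemize}
\item[(i)] the starts and the ends of the $\tau$-runs, and
\item[(ii)] for every fragment $T[s\dd s+5\tau)$ whose core has shortest period greater than $\tau$, the position in $[s\dd s+\tau)$ where its smallest key starts.
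\end{itemize}
The \emph{$\tau$-contexts} are the distinct strings $T[i-10\tau\dd i+10\tau)$ over all $\tau$-anchors $i$.
\end{definition}

The \emph{scale of a pattern} $P$ is the least scale $\tau$ with $m<10\tau$. Thus $\tau\le m$, and $5\tau\le m$ if $\tau>1$. We say that $P$ is \emph{periodic} if its scale $\tau$ is sparse and $\per(P)\le\tau$.

\begin{lemma}\label{lem:cut}
Given a non-periodic pattern $P$ of scale $\tau$, we can compute in $O(m)$ time a \emph{cut} $q\in[0\dd m)$ such that $i+q$ is a $\tau$-anchor for every $i\in\Occ(P)$. This needs $O(1)$ words per $\tau$-context.
\end{lemma}
\begin{proof}
If $\tau$ is dense, take $q=0$. Otherwise let $p$ be the shortest period of the core of $P$.

If $p\le\tau$, let $P[a\dd b)$ be the maximal extension of the core within $P$ that has period $p$. It is not all of $P$. In an occurrence $i$ of $P$, the core extends to a $\tau$-run, which starts at $i+a$ if $a>0$ and ends at $i+b$ if $b<m$. Take $q=a$ if $a>0$, and $q=b$ otherwise.

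If $p>\tau$, we use a signature that has no collisions among the length-$4\tau$ substrings of $T$. For each key selected in Definition~\ref{def:anchor}(ii), a dictionary maps its signature to its rank in the order. The context of an anchor determines the key starting there, so there is at most one entry per context. We look up the $\tau$ keys of $P$ and let $q$ be the offset of the one with the least rank found, or $0$ if none is found. If $P$ does not occur, there is nothing to prove. If it occurs at $i$, its keys are substrings of $T$, so no lookup is a false match. Its smallest key is the one selected for $s=i$ and is therefore found. Hence $i+q$ is an anchor.
\end{proof}

\section{Bounding the Contexts in terms of Attractors}\label{sec:bound}

We split $[0\dd n)$ into \emph{$\tau$-blocks} of $\tau$ consecutive positions, the last one possibly shorter. The next lemma is the counting argument for block trees from \cite{KNP23}.

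\begin{lemma}\label{lem:blocks}
For $L\le20\tau$, the values of $\first_L$ lie in at most $3g_\tau$ distinct $\tau$-blocks.
\end{lemma}
\begin{proof}
In each such block other than the first one of the text, pick a value $f$ and mark the $\tau$ positions $f-j$, $0\le j<\tau$. The fragment of length $21\tau$ at $f-j$ contains the leftmost occurrence $T[f\dd f+L)$, so it is a leftmost occurrence too. Thus at most $d_{21\tau}$ positions are marked, each at most twice. The number of blocks is then at most $1+2d_{21\tau}/\tau\le3g_\tau$.
\end{proof}

\begin{lemma}\label{lem:contexts}
If $\tau$ is sparse and its order is uniformly random, then with probability at least $1/2$ there are at most $14g_\tau$ $\tau$-contexts.
\end{lemma}
\begin{proof}
A $\tau$-run starts at $a$ if and only if $p=\per(T[a\dd a+3\tau))\le\tau$ and $T[a-1]\ne T[a-1+p]$. This depends only on the context of $a$. So the leftmost occurrence of the context of a run start is again centered at a run start. By Lemma~\ref{lem:runs}(b), the leftmost occurrences of distinct such contexts begin in distinct $\tau$-blocks. By Lemma~\ref{lem:blocks} there are at most $3g_\tau$ of them. The same holds for run ends.

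An anchor of type (ii) carries the smallest of $\tau$ distinct keys at consecutive positions. So it carries the smallest of $\tau/2$ distinct keys at consecutive positions that either begin or end at the anchor. All these keys lie inside its context. For a fixed string $C$ of length $20\tau$, each of these two events at the center of $C$ has probability at most $2/\tau$. The expected number of contexts of type (ii) is therefore at most $4d_{20\tau}/\tau\le4g_\tau$. By Markov's inequality it exceeds $8g_\tau$ with probability at most $1/2$.
\end{proof}

From now on we fix orders that meet this bound. A dense scale has $d_{20\tau}\le\tau g_\tau$ contexts, so there are $O(tg)$ contexts overall.

Next we show how to read and search fragments once the text is discarded. The first lemma is a version of block graphs \cite{GGP11}.

\begin{lemma}\label{lem:read}
For any $N$ given fragments of length at most $10n$, there is a table of $O(g+N)$ words from which each can be read in time proportional to its length. It is built in $O(n\log n+N)$ expected time and $O(n+N)$ space.
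\end{lemma}
\begin{proof}
Procedure $\rd(i,\tau)$ outputs $T[i\dd i+\tau)$ using one table entry, indexed by $\tau$ and by the start $b$ of the $\tau$-block of $i$. If $\tau=1$, the entry is $T[i]$. Otherwise it is $f=\first_{2\tau}(b)$. Then $T[i\dd i+\tau)$ also occurs at $i'=f+i-b$, and we call $\rd(i',\tau/2)$ and $\rd(i'+\tau/2,\tau/2)$. The total time is $O(\tau)$.

A given fragment of length $L$ is covered by at most $20$ initial calls at the largest scale $\tau\le L$. These need $O(N)$ entries in total. Any other call at scale $\tau$ starts less than $4\tau$ positions after a value of $\first_{4\tau}$. By Lemma~\ref{lem:blocks}, those calls need $O(g_\tau)$ entries. We compute all the $O(n)$ possible entries and keep the needed ones in a dictionary.
\end{proof}

\begin{lemma}\label{lem:prefix}
Consider a list of $N$ fragments of the same length $L$, or of their reverses, each readable in $O(L)$ time. We can reorder the list and add $O(N)$ words so that, for any string $Q$ with $|Q|\le L$, the elements prefixed by $Q$ form a range that is found in $O(L)$ time. The construction takes $O(NL)$ expected time and $O(N)$ space beyond $T$.
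\end{lemma}
\begin{proof}
Insert the strings one by one into a compact trie and list them in leaf order. Each node keeps only its string depth, its range of the list, and a dictionary from first symbols of edges to children. We search blindly \cite{FG99}: from a node of depth $h<|Q|$ we follow $Q[h]$, until we reach depth at least $|Q|$ or an edge is missing. If $Q$ prefixes some element, we reach the right node. We read one element below the node reached, and return its range if that element starts with $Q$. In all other cases the answer is empty.
\end{proof}

\section{An Index Based on the Contexts}\label{sec:index}

We represent each context by its leftmost occurrence. One table from Lemma~\ref{lem:read} serves all the fragments that we search, of which there are $O(1)$ per context.

\subsection{Decomposing the occurrences}

For each pattern $P$ we define a set $D(P)$ of pairs $(C,o)$, where $C$ is a context in which $P$ occurs at offset $o$. If $P$ is not periodic and has scale $\tau$ and cut $q$, then
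\[D(P)=\{(C,10\tau-q): C\text{ is a $\tau$-context in which $P$ occurs at offset }10\tau-q\}.\]

For periodic patterns we use the contexts that contain a whole run. A context $C$ of a sparse scale $\tau_C$ is a \emph{run context} if a $\tau_C$-run shorter than $6\tau_C$ starts at its center. That run and its two neighboring symbols lie inside $C$. So this property, and the string $R_C$ spelled by the run, do not depend on the occurrence of $C$. If $P$ is periodic, then
\[D(P)=\{(C,10\tau_C+o): C\text{ is a run context},\ \per(R_C)=\per(P),\ P\text{ occurs in $R_C$ at offset }o\}.\]

\begin{lemma}\label{lem:decomp}
For every pattern $P$, the contexts in $D(P)$ are longer than $P$, and $\Occ(P)$ is the disjoint union of the sets $\Occ(C)+o$ over $(C,o)\in D(P)$.
\end{lemma}
\begin{proof}
The claim on lengths is immediate, and each set $\Occ(C)+o$ is contained in $\Occ(P)$. We show that every $i\in\Occ(P)$ comes from exactly one pair. Let $\tau$ be the scale of $P$.

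If $P$ is not periodic, the only candidate is $C=T[i+q-10\tau\dd i+q+10\tau)$. It is a $\tau$-context by Lemma~\ref{lem:cut}, and it contains the occurrence because $m<10\tau$.

If $P$ is periodic, let $R$ be the maximal extension of the occurrence with period $\per(P)$. There is exactly one power of two $\tau'$ with $3\tau'\le|R|<6\tau'$, and $\tau'\ge\tau$ because $|R|\ge5\tau$. By Lemma~\ref{lem:runs}(a), $R$ is a $\tau'$-run with shortest period $\per(P)$. The $\tau'$-context of its start is thus a run context, and it gives a pair that yields $i$. Conversely, a pair that yields $i$ places its run on a maximal fragment with period $\per(P)$ around the occurrence. That fragment is $R$, and $R$ determines the pair.
\end{proof}

\subsection{Searching for the contexts}

\begin{lemma}\label{lem:handle}
There is a structure of $O(tg)$ words that computes, for any pattern $P$ and in $O(m)$ time, a \emph{handle} of $O(1)$ words. From the handle alone, it lists $D(P)$ in time $O((1+|D(P)|)\log^\epsilon\gamma)$. The listing time is $O(1+|D(P)|)$ if $P$ is periodic or its scale is dense.
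\end{lemma}
\begin{proof}
We compute the scale $\tau$ of $P$ and $p=\per(P)$, and distinguish two cases.

\emph{Non-periodic patterns.} Write each $\tau$-context as $XY$ with $|X|=|Y|=10\tau$. We apply Lemma~\ref{lem:prefix} to the list of the reversed strings $X$ and to the list of the strings $Y$. Each context becomes a grid point whose coordinates are its places in the two lists. We compute the cut $q$, search the first list for the reverse of $P[0\dd q)$, and search the second for $P[q\dd m)$. This takes $O(m+\tau)=O(m)$ time. The handle consists of $\tau$, $q$, and the two ranges. The points in that rectangle are exactly the contexts of $D(P)$. A sparse scale has $O(\gamma)$ points, and we report them with (R1). At a dense scale $q=0$, so the second range is already the answer and no grid is needed.

\emph{Periodic patterns.} The \emph{root} of a string $S$ is the least rotation $\lambda$ of its prefix of length $\per(S)$. The rotations of $\lambda$ are pairwise distinct, since otherwise $S$ would have a shorter period. Hence $S=\lambda^\infty[x\dd y)$ for a unique $x\in[0\dd|\lambda|)$, where $\lambda^\infty=\lambda\lambda\cdots$, and $S$ occurs in $\lambda^\infty$ exactly at the positions congruent to $x$ modulo $|\lambda|$. We call $(x,y)$ the \emph{coordinates} of $S$.

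Let $P$ have root $\lambda$ and coordinates $(x',y')$. A run context $C$ contributes to $D(P)$ only if $R_C$ has root $\lambda$. If it does, and $R_C$ has coordinates $(x,y)$, then $P$ occurs in $R_C$ exactly at the offsets
\begin{equation}\label{eq:offsets}
x'+jp-x\qquad\text{for the integers $j$ with}\quad[x>x']\le j\le\lfloor(y-y')/p\rfloor,
\end{equation}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. So $C$ contributes if and only if either $x\le x'$ and $y\ge y'$, or $x>x'$ and $y\ge y'+p$.

For each root we store an array of its run contexts, sorted by $x$, with a range-maximum structure on $y$. We also store the at most $|\lambda|$ places in the array where $x$ changes. Roots are substrings of $T$, so Lemma~\ref{lem:prefix}, applied to the roots of each length, finds the array of $\lambda$ in $O(p)$ time. If there is none, $D(P)$ is empty. In $O(p)$ further time we find where the entries with $x\le x'$ end. The handle consists of the array, this place, $x'$, and $y'$. Two threshold queries list the contributing contexts, and \eqref{eq:offsets} gives their offsets, in $O(1+|D(P)|)$ time overall.

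All the structures take $O(1)$ words per context, in addition to the table of Lemma~\ref{lem:read}.
\end{proof}

\subsection{Reporting the occurrences}\label{sec:report}

Lemma~\ref{lem:decomp} reduces $\Occ(P)$ to the occurrences of contexts. A context that occurs more than once is itself a pattern, so we can apply the lemma to it again. As in grammar indexes \cite{CN12}, we skip the steps that do not branch. Each context $C$ stores a \emph{record} of $O(1)$ words, defined by decreasing length of $C$:
\begin{enumerate}
\item If $C$ occurs once, the record is its position.
\item Otherwise, if $|D(C)|\ge2$, the record is the handle of $C$ with \emph{shift} $0$.
\item Otherwise $D(C)=\{(C',o)\}$, where $C'$ is longer than $C$ and occurs equally often. The record is that of $C'$, with $o$ added to its shift.
\end{enumerate}
Thus a record is either the only position of $C$, or a shift $s$ and the handle of a context $C^*$ with $\Occ(C)=\Occ(C^*)+s$ and $|D(C^*)|\ge2$.

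To report $\Occ(C)+o$, we inspect the record of $C$. If it is a position $i$, we output $(i+o)\bmod n$. Otherwise we list $D(C^*)$ from the stored handle and recursively report $\Occ(C')+o'+s+o$ for each $(C',o')\in D(C^*)$. A query computes the handle of $P$ and reports $\Occ(C)+o$ for each $(C,o)\in D(P)$.

By Lemma~\ref{lem:decomp}, every occurrence is output exactly once. Each call either outputs an occurrence or makes at least two further calls. So there are at most $2\,\occ$ calls, one per listed pair. By Lemma~\ref{lem:handle}, the query takes $O(m+(\occ+1)\log^\epsilon\gamma)$ time.

\subsection{Construction}\label{sec:constr}

We first build the suffix and LCP arrays. We also list all the maximal fragments that are at least twice as long as their shortest period, with their periods. There are fewer than $n$ of them and they are found in $O(n)$ time \cite{Runs}.

Consider a sparse scale $\tau$. A scan of that list gives the $\tau$-runs. By Lemma~\ref{lem:runs}(a), the cores with a period at most $\tau$ are those inside a $\tau$-run. We name the keys using $\first_{4\tau}$, draw a random order, and find the anchors of type (ii) as sliding-window minima. Then $\first_{20\tau}$ gives the distinct contexts and their numbers of occurrences. All this takes $O(n)$ time. If there are more than $14g_\tau$ contexts we draw a new order; by Lemma~\ref{lem:contexts} we expect at most two attempts. At a dense scale, $\first_{20\tau}$ gives the contexts directly.

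The $\tau$-contexts have total length $O(\tau g_\tau)=O(n)$ if $\tau$ is sparse, and $O(n\tau)$ if it is dense. Over all scales this is $O(n\log n+nt)$. The tries, the roots and coordinates, and the handles of the contexts are computed in expected time linear in that length. The signatures, the table of Lemma~\ref{lem:read}, the grids, and the sorted arrays take $O(n\log n)$ expected time, since $g\le4n$. To choose between records of types 2 and 3, we start listing $D(C)$ and interrupt it after the time allowed for one pair. That is $O(\log^\epsilon\gamma)$ per context, and it depends only on the known size of the grid. The working space is $O(n+tg)$. Setting $t=1$ gives the main result.

\begin{theorem}\label{thm:main}
For every text of length $n$ with an attractor of size $\gamma$ and every constant $\epsilon>0$, there is an index of $O(\gamma\log(n/\gamma))$ words that locates the $\occ$ occurrences of any length-$m$ pattern in $O(m+(\occ+1)\log^\epsilon\gamma)$ time. It is built in $O(n\log n)$ expected time and $O(n)$ space, with $\gamma$ unknown.
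\end{theorem}

\subsection{Optimal search time}

Let $N=\max_\tau g_\tau=O(\gamma)$ and $t=\lceil\log\log N\rceil$, and represent the grids with (R2). Listing $k$ pairs now takes $O(t+k)$ time if it uses a grid, and $O(1+k)$ time otherwise. The query pattern uses a grid only if its scale is sparse, and then $m>t$ absorbs the extra term.

For the stored handles we use filtering \cite{Cha86}. At construction time we run each of them for the $O(t)$ time allowed for $t$ pairs, and store the output if the listing finishes. Any other stored handle yields more than $t$ pairs. Every listing inside the recursion therefore takes $O(1)$ time per pair, and a query takes $O(m+\occ)$ time.

The grids take $O(g\log^\epsilon N)$ words, and everything else takes $O(t^2g)\subseteq O(g\log^\epsilon N)$. If $g\log^\epsilon N\le n$, the construction stays within the bounds of Theorem~\ref{thm:main}. Otherwise a suffix tree with dictionaries at its nodes meets all the bounds, and we build it instead.

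\begin{theorem}\label{thm:opt}
With the hypotheses and construction bounds of Theorem~\ref{thm:main}, there is an index of $O(\gamma\log(n/\gamma)\log^\epsilon\gamma)$ words that locates the occurrences in $O(m+\occ)$ time.
\end{theorem}

\section{Counting Pattern Occurrences}\label{sec:count}

As in \cite{Nav19,CEKNP}, we count by summing weights over ranges. Give each context the weight $w(C)=|\Occ(C)|$. By Lemma~\ref{lem:decomp}, $\occ$ is the sum of $w(C)$ over the pairs $(C,o)\in D(P)$, and no recursion is needed.

If $P$ is not periodic, this is one range sum over the rectangle in its handle. At a dense scale it is just a difference of two prefix sums.

If $P$ is periodic, we use the notation of \eqref{eq:offsets}. A run context with the root of $P$ contributes no pair if $y<y'$. If $y\ge y'$, the number of pairs it contributes is
\[\lfloor(y-y')/p\rfloor+[x\le x']\;=\;\lfloor y/p\rfloor-\lfloor y'/p\rfloor-[\,y\bmod p<y'\bmod p\,]+[x\le x'].\]
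We multiply by $w(C)$ and add over the contexts with $y\ge y'$, one term at a time. Each of the four totals is obtained from one range sum, over the points $(x,y)$ or $(y\bmod p,\,y)$ of that root, with weights $w(C)$ or $w(C)\lfloor y/p\rfloor$. Coordinates are reduced to ranks by binary search.

All these grids have $O(g)$ points in total. With $t=1$ and structure (R3) we obtain the following.

\begin{theorem}\label{thm:count}
With the hypotheses and construction bounds of Theorem~\ref{thm:main}, there is an index of $O(\gamma\log(n/\gamma))$ words that counts the occurrences in $O(m+\log^{2+\epsilon}(\gamma\log(n/\gamma)))$ time.
\end{theorem}

\subsection{Optimal time}

Take $t=\lceil\log n\rceil$ and use (R4). A pattern of a dense scale needs only prefix sums. A pattern of a sparse scale has $m>\log n$, which absorbs its $O(1)$ range sums and binary searches. The space is $O(g\log n)$. If $g\log n\le n$, the construction stays within the bounds of Theorem~\ref{thm:main}. Otherwise we build a suffix tree with leaf counts instead.

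\begin{theorem}\label{thm:count2}
With the hypotheses and construction bounds of Theorem~\ref{thm:main}, there is an index of $O(\gamma\log(n/\gamma)\log n)$ words that counts the occurrences in $O(m)$ time.
\end{theorem}

\section{Conclusions}

The locating and counting theorems of \cite{CEKNP} follow from two facts: each scale needs only $O(\gamma)$ contexts, and the occurrences of any pattern split into those of longer contexts. Since $\gamma$ enters only through \eqref{eq:dL}, the same indexes satisfy all four theorems with $\delta$ in place of $\gamma$. We have not reproved the separate results of \cite{CEKNP} about run-length grammars, which our indexes do not need.

\paragraph{Future work.}
Our construction matches that of the main theorem of \cite{CEKNP}. It does not match the linear expected time of \cite{KNO} or the compressed working space of \cite{Kos26}, and it would be useful to obtain either with a comparably short argument. Also, the factor $\log^\epsilon\gamma$ in Theorem~\ref{thm:main} comes only from (R1). Linear-space reporting in $O(1+k)$ time on the grids of Lemma~\ref{lem:handle} would give optimal search time in $O(\gamma\log(n/\gamma))$ space.

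\end{document}
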